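\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Breakdown for the $\mu$CH and $\mu$DP equations]{Jensen's inequality and the breakdown theorem \\
for the $\mu$CH and $\mu$DP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Preston proved that a $C^2$ solution on the circle of
$$m_t + u m_{\theta} + \lambda u_{\theta} m = 0, \qquad m = \mu(u) - u_{\theta\theta},$$
with $\lambda=2$ or $\lambda=3$, breaks down exactly when the initial momentum changes sign, and that the slope then tends to $-\infty$ at a particle where the momentum passes from positive to negative. We give a short self-contained proof. To obtain breakdown we cut an interval in half, average the logarithm of the Jacobian of the flow over each half, and apply Jensen's inequality twice. No energy estimate enters this step, so the sign criterion holds for every $\lambda>1$, with an explicit bound on the lifespan.
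\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secintro}

Our subject is the initial value problem
\begin{align}
&m_t + u m_{\theta} + \lambda u_{\theta} m = 0, \label{pde}\\
&m = \sigma - u_{\theta\theta}, \qquad \sigma = \mu(u) = \int_{S^1} u\,d\theta, \label{momentum}\\
&u(0,\theta) = u_0(\theta), \qquad \theta\in S^1=\mathbb{R}/\mathbb{Z}, \label{data}
\end{align}
for a velocity $u$ with momentum $m$. Two members of this family are completely integrable:
\begin{itemize}
\item the $\mu$-Camassa-Holm equation ($\lambda=2$) of Khesin-Lenells-Misio{\l}ek~\cite{KLM};
\item the $\mu$-Degasperis-Procesi equation ($\lambda=3$) of Lenells-Misio{\l}ek-T\i{\u g}lay~\cite{LMT}.
\end{itemize}
We take $u_0\in C^2(S^1)$ and ask how long the solution stays in $C^2$. The mean $\sigma$ does not depend on time. Particles move according to the flow $\eta$, defined by
\begin{equation}\label{flow}
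\eta_t(t,\theta) = u\big(t,\eta(t,\theta)\big), \qquad \eta(0,\theta)=\theta.
\end{equation}

When $\sigma=0$ this is the generalized Proudman-Johnson equation, which can be analyzed through explicit formulas; see Sarria-Saxton~\cite{SS1}. For $\sigma\ne 0$, sufficient conditions for breakdown were found by Fu-Liu-Qu~\cite{FLQ} and Gui-Liu-Zhu~\cite{GLZ}. Preston~\cite{Preston} gave the complete answer for $\lambda\in\{2,3\}$, building on McKean's theorem for the Camassa-Holm equation~\cite{McKean1,McKean2} and on its proof by Jiang-Ni-Zhou~\cite{JNZ}. We give a simpler proof of Preston's theorem, in the following more general form.

\begin{theorem}\label{mainthm}
Let $\lambda>1$ and $u_0\in C^2(S^1)$, and put $m_0=\sigma-u_0''$. Let $[0,T)$ be the maximal interval of existence of the $C^2$ solution of \eqref{pde}--\eqref{data}.
\begin{enumerate}
\item[(a)] If $m_0\ge 0$ everywhere or $m_0\le 0$ everywhere, then $T=\infty$.
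\item[(b)] If $m_0$ changes sign, then $T<\infty$. More precisely, if $\sigma m_0\le 0$ and $\lvert m_0\rvert\ge\delta>0$ on an interval of length $2h$, then
\begin{equation}\label{lifespan}
T\le \frac{e}{(\lambda-1)\,\delta\, h^{\lambda}}.
\end{equation}
\item[(c)] If $m_0$ changes sign and $\lambda\le 3$, then there is a point $\theta_*$, at which $m_0$ changes from positive to negative, such that
$$ \lim_{t\uparrow T} u_{\theta}\big(t,\eta(t,\theta_*)\big) = -\infty.$$
\end{enumerate}
\end{theorem}

As in the proof in \cite{Preston}, the point $\theta_*$ is a particle label, and the slope is measured at the current position of that particle. Since $m_0$ is merely continuous, it may vanish on intervals or oscillate infinitely often. We therefore say that $m_0$ \emph{changes from positive to negative} at $\theta_*$ if it vanishes on some interval $[\theta_*,\beta]$ with $\beta\ge\theta_*$, and for every $\varepsilon>0$ it takes a positive value in $(\theta_*-\varepsilon,\theta_*)$ and a negative value in $(\beta,\beta+\varepsilon)$. At an isolated zero this is the usual meaning.

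Part (a) goes back to \cite{KLM} and \cite{LMT}, and to T\i{\u g}lay-Vizman~\cite{TV} for general $\lambda$. The heart of the matter is (b). Preston converts the equation into a family of planar central force systems, and bounds the force using a different conserved energy for each of $\lambda=2$ and $\lambda=3$. Three successive estimates, combined with Riccati and Sturm comparison, then drive $\eta_{\theta}$ to zero. The need for an energy bound is what leaves the other values of $\lambda$ open in \cite{Preston}.

We replace all of these steps with Lemma \ref{jensenlemma}, a calculus lemma whose proof takes a few lines. It is applied to $\rho=\log\eta_{\theta}$, which satisfies
\begin{equation}\label{key}
\rho_{t\theta} = \sigma e^{\rho} - m_0\, e^{-(\lambda-1)\rho}, \qquad \int_{S^1} e^{\rho}\,d\theta = 1, \qquad \rho(0,\cdot)=0.
\end{equation}
On an interval where $\sigma m_0\le 0$, the two terms in the first equation cannot cancel. The averages of $\rho$ over the two halves of the interval then move infinitely far apart in finite time.

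Several ingredients are borrowed. The first equation in \eqref{key} is the usual momentum transport law, and it appears in \cite{Preston} as conservation of angular momentum. The idea of working on one interval where $m_0$ has the unfavorable sign, and of controlling part of that interval by the total length of the circle, also comes from \cite{Preston}, where it is credited to McKean. For $\sigma=0$ the equation is Liouville's, as exploited by Sarria-Saxton~\cite{SS2} and Kogelbauer~\cite{Kogelbauer}. Bauer-Preston-Valletta~\cite{BPV} prove breakdown for other Euler-Arnold equations by comparison with Liouville's equation. Obtaining blowup from a weighted average and Jensen's inequality is a classical device of Kaplan~\cite{Kaplan}.

Sign criteria for the Camassa-Holm and Degasperis-Procesi equations have recently been proved by Luo-Ye-Yin~\cite{LYY1,LYY2} and Liu-Luo-Yin~\cite{LLY}. These papers concern the momentum $u-u_{\theta\theta}$, but the argument of \cite{LLY} is close to ours and appears adaptable to the present setting. It integrates the analogue of \eqref{key} in time, derives a differential inequality in $\theta$ for the reciprocal of $\int_0^t \eta_{\theta}^{-1}\,d\tau$, integrates that twice, and contradicts a decay estimate as $t\to\infty$. Our argument uses \eqref{key} at one time only, needs no such auxiliary function, and gives \eqref{lifespan} directly.

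Section \ref{secbackground} derives \eqref{key}, and Section \ref{seclocal} constructs the $C^2$ solution. This material is standard, and we include it so that the proof relies on nothing beyond elementary analysis and ODE theory. Section \ref{seclemmas} contains three lemmas, from which Theorem \ref{mainthm} is deduced in Section \ref{secproof}. Section \ref{secoutlook} discusses the range of $\lambda$.

\section{Background}\label{secbackground}

In this section and the next, $\lambda$ is any real number. We regard functions on $S^1$ as periodic functions on $\mathbb{R}$, so that $\eta(t,\theta+1)=\eta(t,\theta)+1$. A \emph{$C^2$ solution} is a function $u\in C\big([0,T),C^2(S^1)\big)$ which satisfies \eqref{pde} in the form
\begin{equation}\label{weak}
m_t + (um)_{\theta} + (\lambda-1)u_{\theta}m = 0
\end{equation}
in the sense of distributions. Proposition \ref{identityprop} shows that such a function satisfies the once-integrated equation \eqref{integrated} classically, and that is the formulation used in \cite{Preston}.

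The flow of any $u\in C\big([0,T),C^2(S^1)\big)$ consists of increasing diffeomorphisms. We write
$$ \rho = \log\eta_{\theta}, \qquad w(t,\theta) = u_{\theta}\big(t,\eta(t,\theta)\big).$$
The $\theta$-derivative of \eqref{flow} says that $\rho_t=w$.

\begin{proposition}\label{transportprop}
A function $u\in C\big([0,T),C^2(S^1)\big)$ with $u(0)=u_0$ is a $C^2$ solution if and only if
\begin{equation}\label{transport}
\eta_{\theta}(t,\theta)^{\lambda}\, m\big(t,\eta(t,\theta)\big) = m_0(\theta).
\end{equation}
\end{proposition}

\begin{proof}
The map $(t,\theta)\mapsto\big(t,\eta(t,\theta)\big)$ is a $C^1$ diffeomorphism. Hence as $\varphi$ ranges over $C^1_c\big((0,T)\times S^1\big)$, so does $\psi=\varphi(t,\eta)$. With $n=\eta_{\theta}\,m(t,\eta)$, a change of variables gives
$$ \iint m\big(\varphi_t + u\varphi_{\theta} - (\lambda-1)u_{\theta}\varphi\big)\,d\theta\,dt = \iint n\big(\psi_t - (\lambda-1)\rho_t\psi\big)\,d\theta\,dt.$$
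Since $n$ and $\rho_t$ are continuous, \eqref{weak} is equivalent to the ODE $n_t=(1-\lambda)\rho_t n$ for each $\theta$. Its solution is $n=m_0e^{(1-\lambda)\rho}$, which is \eqref{transport}.
\end{proof}

\begin{proposition}\label{identityprop}
For a $C^2$ solution, $\sigma$ is constant and \eqref{key} holds. Moreover $u_{\theta}$ is $C^1$ in $(t,\theta)$, and
\begin{equation}\label{integrated}
u_{t\theta} + uu_{\theta\theta} + \frac{\lambda-1}{2}\,u_{\theta}^2 = \lambda\sigma(u-\sigma) - \frac{3-\lambda}{2}\,E(t), \qquad E(t)=\int_{S^1}u_{\theta}^2\,d\theta.
\end{equation}
\end{proposition}

\begin{proof}
We have $\sigma=\mu(m)$, so averaging \eqref{weak} gives $\sigma'=(1-\lambda)\int_{S^1} u_{\theta}(\sigma-u_{\theta\theta})\,d\theta=0$. Next,
$$\rho_{t\theta} = w_{\theta} = \eta_{\theta}\,u_{\theta\theta}(t,\eta) = \eta_{\theta}\big(\sigma - m(t,\eta)\big),$$
and \eqref{transport} turns this into the first equation of \eqref{key}. The other two hold because $\eta(t,1)-\eta(t,0)=1$ and $\eta(0,\cdot)=\id$.

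Finally let $H=uu_{\theta\theta}+\frac{\lambda-1}{2}u_{\theta}^2-\lambda\sigma u$. Then \eqref{weak} reads $(u_{t\theta}+H)_{\theta}=0$, so the distribution $u_{t\theta}+H$ equals its spatial mean $\mu(H)=\frac{\lambda-3}{2}E-\lambda\sigma^2$. This is \eqref{integrated}, and it shows that $u_{t\theta}$ is continuous.
\end{proof}

\section{Local existence in Lagrangian variables}\label{seclocal}

In the spirit of Ebin-Marsden~\cite{EM}, we solve an ODE for the flow. As in \cite{BPV}, it is the first-order ODE supplied by the transport law.

\begin{theorem}\label{localthm}
Each $u_0\in C^2(S^1)$ generates a unique maximal $C^2$ solution on an interval $[0,T)$ with $T>0$. If $T<\infty$, then $u_{\theta}$ is unbounded on $[0,T)\times S^1$.
\end{theorem}

\begin{proof}
The operator $L=\mu-\partial_{\theta}^2\colon C^2(S^1)\to C^0(S^1)$ has the bounded inverse
$$ (L^{-1}m)(\theta) = \int_{\theta-1}^{\theta} g(\theta-\phi)\,m(\phi)\,d\phi, \qquad g(s)=\tfrac12 s(s-1)+\tfrac{13}{12},$$
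as one sees by differentiating twice and using $\int_0^1 g=1$. On the open set $\mathcal{D}=\{\eta'>0\}$ of the affine Banach space $\id+C^1(S^1)$, define
$$\Phi(\eta) = \Big(L^{-1}\big[\big(m_0\,(\eta')^{-\lambda}\big)\circ\eta^{-1}\big]\Big)\circ\eta.$$
A change of variables removes the inverse of $\eta$:
\begin{align*}
\Phi(\eta)(\theta) &= \int_{\theta-1}^{\theta} g\big(\eta(\theta)-\eta(\phi)\big)\,m_0(\phi)\,\eta'(\phi)^{1-\lambda}\,d\phi,\\
\Phi(\eta)'(\theta) &= \eta'(\theta)\int_{\theta-1}^{\theta} g'\big(\eta(\theta)-\eta(\phi)\big)\,m_0(\phi)\,\eta'(\phi)^{1-\lambda}\,d\phi.
\end{align*}
Here $g$ is a polynomial whose argument lies in $[0,1]$. So $\Phi\colon\mathcal{D}\to C^1(S^1)$ is bounded and Lipschitz on each closed set $\mathcal{D}_R=\{\lvert\log\eta'\rvert\le R\}$. By Picard's theorem, the problem $\eta_t=\Phi(\eta)$, $\eta(0)=\id$ has a unique maximal solution in $\mathcal{D}$, on some interval $[0,T)$.

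By Proposition \ref{transportprop}, the flow of any $C^2$ solution with initial value $u_0$ solves this ODE. Conversely, given the solution $\eta$ of the ODE, the function $m=(m_0\eta_{\theta}^{-\lambda})\circ\eta^{-1}$ is continuous in $(t,\theta)$. Thus $u=L^{-1}m$ lies in $C\big([0,T),C^2(S^1)\big)$, starts at $u_0$, has flow $\eta$, and satisfies \eqref{transport}. This proves existence and uniqueness.

If $T<\infty$ and $\lvert u_{\theta}\rvert\le K$, then $\rho_t=w$ keeps $\eta(t)$ in $\mathcal{D}_{KT}$. As $\Phi$ is bounded there, $\eta(t)$ converges in $\mathcal{D}_{KT}$ when $t\uparrow T$. The solution then extends past $T$, a contradiction.
\end{proof}

\section{Properties of the Jacobian and the slope}\label{seclemmas}

The first lemma is the entire breakdown mechanism. It makes no reference to the PDE.

\begin{lemma}\label{jensenlemma}
Let $k,\delta,h>0$. Suppose that $r$, $r_t$, and $r_{t\theta}$ are continuous on $[0,T)\times[-h,h]$, and that
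$$ r_{t\theta}\ge\delta e^{-kr}, \qquad \int_{-h}^h e^{r}\,d\theta\le 1, \qquad r(0,\cdot)=0.$$
Then $T\le e/(k\delta h^{k+1})$.
\end{lemma}

\begin{proof}
Let $A(t)$ and $B(t)$ be the averages of $r(t,\cdot)$ over $[-h,0]$ and $[0,h]$ respectively. Integrate by parts, discard the right half of the interval, and apply Jensen's inequality to the exponential:
$$ (B-A)' = \frac1h\int_{-h}^{h}\big(h-\lvert\theta\rvert\big)\,r_{t\theta}\,d\theta
\ge \frac{\delta}{h}\int_{-h}^{0} e^{\log(h+\theta)-kr}\,d\theta
\ge \frac{\delta h}{e}\,e^{-kA}.$$
In the last step we used that $\log(h+\theta)$ has average $\log h-1$ on $[-h,0]$. Jensen's inequality on the right half gives $e^{B}\le\frac1h\int_0^h e^r\,d\theta\le\frac1h$. Therefore
$$ \frac{d}{dt}\,e^{k(A-B)} \le -\frac{k\delta h}{e}\,e^{-kB} \le -\frac{k\delta h^{k+1}}{e}.$$
The function $e^{k(A-B)}$ starts at $1$ and is positive on $[0,T)$, so the bound follows.
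\end{proof}

From now on $u$ is the maximal solution of Theorem \ref{localthm}. The second lemma compares the slopes at two particles.

\begin{lemma}\label{comparelemma}
Let $p\le q\le p+1$ and $0\le t<T$.
\begin{itemize}
\item If $m_0\ge 0$ on $(p,q)$, then $w(t,q)\le w(t,p)+\lvert\sigma\rvert$.
\item If $m_0\le 0$ on $(p,q)$, then $w(t,p)\le w(t,q)+\lvert\sigma\rvert$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{key},
$$ w(t,q)-w(t,p) = \sigma\int_p^q e^{\rho}\,d\theta - \int_p^q m_0\,e^{-(\lambda-1)\rho}\,d\theta,$$
and the first integral lies between $0$ and $1$.
\end{proof}

The third lemma is needed only for part (c). It passes from unboundedness of the slope to divergence along a single trajectory.

\begin{lemma}\label{particlelemma}
If $1<\lambda\le 3$ and $T<\infty$, then there is a $\theta_0$ such that $w(t,\theta_0)\to-\infty$ as $t\uparrow T$.
\end{lemma}

\begin{proof}
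Put $\kappa=\frac{3-\lambda}{2}\ge 0$. Along the flow, \eqref{integrated} becomes
\begin{equation}\label{riccati}
w_t = -\frac{\lambda-1}{2}\,w^2 + f, \qquad f = \lambda\sigma\big(u(t,\eta)-\sigma\big)-\kappa E.
\end{equation}
Let $M(t)=\max_{\theta}w=\max_{\theta}u_{\theta}\ge 0$. Any point of the circle can be reached from any other by moving at most one unit to the right. So $u(t,\cdot)$ has oscillation at most $M(t)$, and $\lvert u-\sigma\rvert\le M$. Drop the quadratic term in \eqref{riccati}, integrate in time, and maximize over $\theta$ to get
$$ M(t)+\kappa\int_0^t E\,d\tau \le M(0)+\lambda\lvert\sigma\rvert\int_0^t M\,d\tau.$$
By Gronwall's inequality the left side is at most $M(0)e^{\lambda\lvert\sigma\rvert T}$. Hence in the estimate
$$ \lvert\partial_t\arctan w\rvert = \frac{\lvert w_t\rvert}{1+w^2} \le \frac{\lambda-1}{2}+\lambda\lvert\sigma\rvert M+\kappa E,$$
the right side is integrable on $(0,T)$ and independent of $\theta$. It follows that $\arctan w$ extends continuously to the compact set $[0,T]\times S^1$. Now $w$ is bounded above, so by Theorem \ref{localthm} it is unbounded below. The extension therefore attains the value $-\pi/2$, necessarily at a point of the form $(T,\theta_0)$.
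\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{secproof}

We begin with global existence, then prove breakdown, and finally locate it.

\begin{proof}[Proof of (a)]
If $m_0$ has one sign, Lemma \ref{comparelemma} applies to any two points of the circle, taken in either order. So $u_{\theta}(t,\cdot)$ has oscillation at most $\lvert\sigma\rvert$. It vanishes somewhere, hence $\lvert u_{\theta}\rvert\le\lvert\sigma\rvert$, and Theorem \ref{localthm} gives $T=\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
Since $m_0$ is continuous and takes both signs, there is an interval $[a-h,a+h]$ on which $\sigma m_0\le 0$ and $\lvert m_0\rvert\ge\delta$ for some $\delta>0$. On any such interval, either $m_0\le-\delta$ and $\sigma\ge 0$, or $m_0\ge\delta$ and $\sigma\le 0$. Set $r(t,\theta)=\rho(t,a+\theta)$ in the first case and $r(t,\theta)=\rho(t,a-\theta)$ in the second. By \eqref{key}, the hypotheses of Lemma \ref{jensenlemma} hold with $k=\lambda-1$, and its conclusion is \eqref{lifespan}.
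\end{proof}

The first singularity may form far from the interval just used, so part (c) needs its own argument. We start from any singular particle and slide to a change of sign.

\begin{proof}[Proof of (c)]
Call a label $\theta\in\mathbb{R}$ \emph{singular} if $w(t,\theta)\to-\infty$ as $t\uparrow T$. By (b) and Lemma \ref{particlelemma} there is a singular label $\theta_0$. As $m_0$ is periodic and takes both signs, we may define
$$ \theta_1=\inf\{\theta\ge\theta_0 : m_0(\theta)<0\}, \qquad \theta_*=\sup\{\theta\le\theta_1 : m_0(\theta)>0\}.$$
Then $m_0\ge 0$ on $(\theta_0,\theta_1)$ and $m_0\le 0$ on $[\theta_*,\theta_1]$, and both intervals have length less than $1$. The first case of Lemma \ref{comparelemma} shows that $\theta_1$ is singular, and the second case then shows that $\theta_*$ is singular.

It remains to check the signs. The point $\theta_*$ is a limit of points $\theta\le\theta_*$ at which $m_0>0$, while $m_0(\theta_*)\le 0$. So $m_0(\theta_*)=0$, and those points lie strictly to its left. Let
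$$\beta=\inf\{\theta\ge\theta_* : m_0(\theta)<0\}\le\theta_1.$$
On $[\theta_*,\beta]$ we have both $m_0\ge 0$ and $m_0\le 0$. So $m_0$ vanishes there, and $\beta$ is a limit from the right of points at which $m_0<0$. Thus $m_0$ changes from positive to negative at $\theta_*$.
\end{proof}

\begin{remark}
The flow degenerates at the same particle. Indeed $f$ in \eqref{riccati} is integrable in time, so we may set $W(t)=w(t,\theta_*)+\int_t^T f(\tau,\theta_*)\,d\tau$. As $t\uparrow T$ we have $1/W\to 0$ and $(1/W)'=\frac{\lambda-1}{2}\,w^2/W^2\to\frac{\lambda-1}{2}$. Hence
$$ w(t,\theta_*)\sim-\frac{2}{(\lambda-1)(T-t)},$$
and $\rho_t=w$ gives $\eta_{\theta}(t,\theta_*)\to 0$.
\end{remark}

\section{Outlook}\label{secoutlook}

The hypothesis $\lambda>1$ in part (b) cannot be relaxed to $\lambda\ge 1$. At $\lambda=1$, equation \eqref{key} reads $w_{\theta}=\sigma e^{\rho}-m_0$. This gives $\lvert u_{\theta}\rvert\le\lvert\sigma\rvert+\lVert m_0\rVert_{L^1}$, and so every solution is global by Theorem \ref{localthm}.

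The hypothesis $\lambda\le 3$ was used only to fix the sign of the energy term in Lemma \ref{particlelemma}. For $\lambda>3$ we have shown that a change of sign in $m_0$ makes the slope unbounded in finite time, but we make no claim about where this happens. The picture must eventually change: for $\sigma=0$ and $\lambda>5$, Sarria-Saxton~\cite{SS1} found solutions whose slope diverges along every trajectory. Part (c) holds for any $\lambda>3$ for which the conclusion of Lemma \ref{particlelemma} can be established.

\end{document}
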